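\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\half}{\tfrac12}
\title{Closed formulas for heat invariants of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for all boundary heat invariants of a Laplace type
operator on a compact Riemannian manifold of any dimension. It involves only
powers of the operator, two distance functions and explicit constants. The sum
is finite for Dirichlet, Neumann, Robin and mixed conditions, and its length is
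optimal. For oblique conditions the same formula holds in the limit. In
contrast with the case of closed manifolds, no formula linear in the powers of
the operator exists in general. All local heat invariants of the Steklov
problem are obtained as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a compact Riemannian manifold of dimension $d\ge2$ with smooth
boundary $Y$, and put $\nu=(d-1)/2$. Let $H$ be an operator of Laplace type on
a vector bundle $V$ over $M$, that is, a second order differential operator
with principal symbol $|\xi|^2$. The main example is the non-negative Laplacian
$\Delta$ on functions. Denote by $r$ the distance to $Y$. Near $Y$ we fix an
identification of the fibres of $V$ along the normal geodesics, and we impose
the boundary conditions
\begin{equation}\label{bc}
(1-\Pi)u=0,\qquad \Pi(\partial_ru-\beta u)=0\qquad\text{on }Y.
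\end{equation}
Here $\Pi$ is a smooth projection of $V|_Y$, and $\beta=\Pi\beta\Pi$ is a
differential operator on $Y$ of order at most one. We assume that its first
order symbol $\beta_1$ satisfies
\begin{equation}\label{ell}
\text{all eigenvalues of $\beta_1(y,\xi)$ have modulus less than $|\xi|$,}
\qquad \xi\ne0 .
\end{equation}
For Hermitian $\beta_1$ this is exactly strong ellipticity ([AE]). If $\beta$
has order zero, \eqref{ell} is automatic, and \eqref{bc} covers the Dirichlet
($\Pi=0$), Neumann, Robin and mixed conditions, in particular the absolute and
relative conditions on forms. If $\beta_1\neq0$, the conditions are called
oblique.

By \eqref{ell} the problem is elliptic with parameter in a closed half-plane.
Hence for every smooth endomorphism $F$ of $V$ we have, as $t\to0^+$
([Gre], [Se2], [Gru]),
\begin{equation}\label{exp}
\Tr(Fe^{-tH})\sim\sum_{n=0}^\infty t^{n-d/2}\int_M\tr(Fa_n)
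+\sum_{n=0}^\infty b_n(F)\,t^{n/2-\nu}.
\end{equation}
The $a_n(x)$ are the \emph{interior heat invariants}, the same as on a closed
manifold. The \emph{boundary heat invariants} $b_n(F)$ are integrals over $Y$
of local expressions.

For closed surfaces, Polterovich [P1] expressed every $a_n(x)$ through powers
of the Laplacian in conformal coordinates. He then treated closed manifolds of
any dimension [P2], and Weingart [We] shortened the formula to
\begin{equation}\label{PW}
a_n(x)=\frac{(-1)^n}{(4\pi)^{d/2}}\sum_{j=0}^n\binom{n+d/2}{n-j}
\frac{H^{n+j}\bigl(\operatorname{dist}(x,\cdot)^{2j}\bigr)(x)}{4^j\,j!\,(n+j)!}.
\end{equation}
A graph expansion for K\"ahler manifolds was derived from Polterovich's
formula in [LX].

These results say nothing about the second sum in \eqref{exp}. The $b_n$ can be
generated recursively ([Gre], [Se2]), and many terms have been computed for
special geometries (see [SW], [Sm] for plane domains). On a general manifold,
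explicit expressions are known for $n\le4$ under mixed conditions
([BG], [BGKV]). Under oblique conditions they are known for $n\le2$ with
commutativity assumptions, and for $n=0$ without them ([MO], [DK], [AE]; see
the survey [Av]). We know of no counterpart of \eqref{PW} valid for all $n$.
The purpose of this paper is to provide one, and thus to remove the assumption
$Y=\emptyset$ from the results of [P1], [P2] and [We].

Extend sections $\phi$ of $V|_Y$ independently of $r$, and define differential
operators on $Y$ by
$$H_{k,l}\,\phi=H^k(r^l\phi)\big|_Y .$$
Write $(c)_k=c(c+1)\cdots(c+k-1)$. For $k\ge0$ and $\varepsilon\in\{0,1\}$ set
\begin{equation}\label{T}
T_{2k+\varepsilon}=\frac{(-1)^k(\frac12)_k}{2^\varepsilon}
\sum_{j=0}^k\binom{k+\varepsilon+\frac12}{k-j}
\frac{H_{k+j+\varepsilon,\,2j+\varepsilon}}{4^j\,j!\,(k+j+\varepsilon)!}.
\end{equation}
For $y\in Y$ let $\sigma=\sigma_y$ be the squared distance from $y$, measured in
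$Y$. We begin with the classical case.

\begin{theorem}\label{dir}
For the Dirichlet Laplacian and every $n\ge0$ we have
$b_n(1)=\int_Yb_n(y)\,dy$, where
\begin{equation}\label{main1}
b_n(y)=\frac1{(4\pi)^{\nu}}\sum_{j=0}^n\binom{n+\nu}{n-j}
\frac{(-1)^j\,B_{n+2j}(\sigma^j)(y)}{4^j\,j!\,\Gamma(j+1+n/2)} .
\end{equation}
Here $B_0=-\frac14$, and for $m\ge1$
\begin{equation}\label{BD}
B_m=\frac12\sum(-1)^{m+l}\Bigl\lfloor\frac{m_1}2\Bigr\rfloor\,
T_{m_1}T_{m_2}\cdots T_{m_l},
\end{equation}
the sum being over all $l\ge1$ and all ordered decompositions
$m=m_1+\dots+m_l$ into positive integers with $m_1,\dots,m_{l-1}$ even.
\end{theorem}

For example, for a plane domain with boundary curvature $k(s)$, where $s$ is
arc length, one obtains all boundary terms by substituting $\sigma=s^2$ and
$$\Delta=-\partial_r^2+\frac{k}{1-rk}\,\partial_r
-\Bigl(\frac1{1-rk}\,\partial_s\Bigr)^2.$$

To state the general result we introduce formal series in a variable $z$:
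$$P=\sum_{k\ge0}T_{2k}z^{2k},\qquad Q=1+\sum_{k\ge0}T_{2k+1}z^{2k+1},$$
$$\Lambda=Q\Pi+zP(\beta-2T_1)\Pi+P(1-\Pi).$$
All three have constant term $1$, so their inverses are geometric series. A dot
denotes the derivative at $\tau=0$ when $H$ is replaced by $H+\tau F$. Thus
$\dot T_m$ is given by \eqref{T} with $H^k$ replaced by
$\sum_{i<k}H^iFH^{k-1-i}$. Define differential operators $B_m$ on $Y$ by
\begin{equation}\label{B}
\sum_{m\ge0}B_mz^{m+2}=
\bigl(\Pi\Lambda^{-1}-\half\bigr)\bigl(\dot Q-\dot PP^{-1}Q\bigr).
\end{equation}
Below, $\tr B_m(\sigma^j)(y)$ is the trace of $v\mapsto B_m(\sigma^jv)(y)$,
where $v\in V_y$ is extended as a constant in an arbitrary local frame.

\begin{theorem}\label{gen}
Let $H$ be of Laplace type, with boundary conditions \eqref{bc}, \eqref{ell}.
Put
\begin{equation}\label{main2}
b_n^L(y)=\frac1{(4\pi)^{\nu}}\sum_{j=0}^L\binom{L+\nu}{L-j}
\frac{(-1)^j\tr B_{n+2j}(\sigma^j)(y)}{4^j\,j!\,\Gamma(j+1+n/2)} .
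\end{equation}
Then for every $n\ge0$ the limit $b_n(y)=\lim_{L\to\infty}b_n^L(y)$ exists, and
$b_n(F)=\int_Yb_n(y)\,dy$. If $\beta$ has order zero, then $b_n(y)=b_n^L(y)$
for all $L\ge n$.
\end{theorem}

Together with \eqref{PW} this gives every coefficient of \eqref{exp}. As in
\eqref{PW}, the answer is expressed through powers of $H$; we do not expand it
into contractions of curvature tensors. For oblique conditions the limit is
needed, because already $b_0$ is not a polynomial in $\beta_1$ (see the
Appendix).

One may ask whether the sum over $j$ can be shortened, and whether the products
in \eqref{BD} can be avoided, as they are in \eqref{PW}. In the class of
Laplace type operators both answers are negative.

\begin{theorem}\label{sharp}
Let $d\ge2$, $\Pi=0$ and $F=1$.

\emph{(i)} For every $n\ge1$ there is a scalar operator $H$ for which
$b_n(1)\ne0$, while $B_{n+2j}(\sigma^j)(y)=0$ for all $j<n$ and all $y\in Y$.

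\emph{(ii)} Let $n\ge6$ be even, let $M=[0,1]\times\mathbb T^{d-1}$ be a flat
cylinder, and let $y\in\{0\}\times\mathbb T^{d-1}$. There are no smooth
functions $f_0,\dots,f_K$ such that $b_n(y)=\sum_kH^kf_k(y)$ for all operators
$H=\Delta+E(r)$.
\end{theorem}

In section 2 we solve the formal Riccati equation for the Dirichlet-to-Neumann
operator in terms of the $T_m$. Theorems \ref{dir} and \ref{gen} are proved in
section 3, and Theorem \ref{sharp} in section 4. Section 5 deals with the
Steklov problem, and the Appendix compares the formulas with known values.

We use two ideas of other authors. The first half of the proof of Lemma
\ref{alg} is Weingart's intertwining argument [We], carried out in one variable
with operator coefficients. The reduction of a resolvent trace to
Dirichlet-to-Neumann operators with parameter follows Burghelea, Friedlander
and Kappeler [BFK]; see also [LU], [KL].

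\section{The Riccati equation and powers of the operator}

Near the boundary
$$H=-\partial_r^2+h\,\partial_r+A,$$
where $h(r)$ is an endomorphism and $A(r)$ is of Laplace type on $Y$ for the
metric of the parallel hypersurface. Note that $h(0)=H_{1,1}=2T_1$. Let
$\mathcal A$ be the algebra of differential operators on $V|_Y$. In this
section $h$ and $A$ are replaced by their Taylor series in $\mathcal A[[r]]$, a
prime means $\partial_r$, and $\lambda=z^{-2}$.

Consider the equation
\begin{equation}\label{ric}
N'=N^2+hN-A-\lambda .
\end{equation}
Comparing powers of $z$ shows that it has exactly one solution
$N_+\in z^{-1}+\mathcal A[[r]][[z]]$, and exactly one solution $-N_-$ with
leading term $-z^{-1}$. By uniqueness, $N_-(z)=-N_+(-z)$.

\begin{lemma}\label{alg}
At $r=0$ we have
$$N_+=z^{-1}P^{-1}Q-2T_1,\qquad (N_++N_-)^{-1}=\half zP .$$
\end{lemma}

\noindent{\bf Proof.}
Define $\alpha_m=\sum_i\alpha_{m,i}r^i\in\mathcal A[[r]]$ by $\alpha_{-1}=0$,
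$\alpha_{0,0}=1$ and
\begin{equation}\label{tra}
m\alpha_m+r\alpha_m'+\half r\alpha_mh
=\alpha_{m-1}''+(\alpha_{m-1}h)'-\alpha_{m-1}A,\qquad m\ge0.
\end{equation}
The coefficient of $r^i$ expresses $(m+i)\alpha_{m,i}$ through earlier terms,
so the solution exists and is unique. Equations \eqref{tra} say that
$$\Phi=(4\pi t)^{-1/2}e^{-r^2/4t}\sum_m t^m\alpha_m
\quad\text{satisfies}\quad \partial_t\Phi=\Phi''+(\Phi h)'-\Phi A.$$
For a power series $f$ in $r$ whose coefficients are sections of $V|_Y$, put
$I(f)=\int_{\mathbb R}\Phi f\,dr$, integrating term by term. The Gaussian
integral of $r^{2i}$ is $(4t)^i(\half)_i$, so $I(f)$ is a power series in $t$
with constant term $f(0)$. Integration by parts gives $\partial_tI(f)=-I(Hf)$.
Taking $f=r^l\phi$ we get
\begin{equation}\label{mom}
\frac{(-1)^k}{k!}H_{k,l}=\sum_{2m+i=2k-l}4^{k-m}(\half)_{k-m}\,\alpha_{m,i}.
\end{equation}
With $c=\varepsilon+\half$ this reads
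$$\frac{(-1)^{k+j+\varepsilon}}{(k+j+\varepsilon)!}
H_{k+j+\varepsilon,2j+\varepsilon}
=2^\varepsilon\sum_{s=0}^k4^{s+j}(c)_{s+j}\,\alpha_{k-s,2s+\varepsilon}.$$
By Vandermonde's identity, for $0\le s\le k$,
$$\sum_{j=0}^k\binom{k+c}{k-j}\frac{(-1)^j(c)_{s+j}}{j!}
=(c)_s\sum_{j=0}^k\binom{k+c}{k-j}\binom{-c-s}{j}
=(c)_s\binom{k-s}{k}=\delta_{s0}.$$
Substitution into \eqref{T} yields
\begin{equation}\label{Ta}
T_{2k+\varepsilon}=(-1)^\varepsilon(\half)_k\,\alpha_{k,\varepsilon}.
\end{equation}

We now pass to the formal Laplace transform of $\Phi$ for $r>0$. Put
$$e_m=(-\partial_\lambda)^{m+1}\frac{e^{-r\sqrt\lambda}}{r},\qquad m\ge-1.$$
Thus $e_0=\half ze^{-r/z}$, and for $m\ge0$ the function $e_m$ is $e^{-r/z}$
times a polynomial in $r,z$ divisible by $z^{m+1}$. For $m\ge0$ we have
\begin{gather*}
e_m'=-\half re_{m-1},\qquad e_m''=\lambda e_m-me_{m-1},\\
e_m(0)=\half(\half)_mz^{2m+1},\qquad e_m'(0)=-\half\delta_{m0};
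\end{gather*}
these are clear for $m=0$ and follow in general by differentiating in
$\lambda$. Let $G=\sum_{m\ge0}e_m\alpha_m$. The first line and \eqref{tra} give
$$G''+(Gh)'=G(A+\lambda).$$
The second line and \eqref{Ta} give $G(0)=\half zP$ and $G'(0)=-\half Q$.

Set $\Omega=G'+G(N_++h)$. By \eqref{ric},
$$\Omega'=G(A+\lambda)+G'N_++GN_+'=\Omega N_+.$$
Hence the power series $\omega=e^{r/z}\Omega$ satisfies
$\omega'=\omega(N_++z^{-1})$. Since $N_++z^{-1}=2z^{-1}+O(1)$, the series
$\omega$ cannot have a lowest non-zero coefficient. So $\Omega=0$, and at $r=0$
$$zP(N_++2T_1)=Q.$$
This is the first assertion. Replacing $z$ by $-z$ we get
$zP(N_--2T_1)=2-Q$. Adding the two equations proves the second assertion. \qed

\medskip

From now on the series $N_\pm$ are taken at $r=0$. Put
\begin{gather*}
S=(N_++N_-)^{-1},\qquad Z=\Pi K^{-1},\\
K=\Pi(N_++\beta)\Pi+(1-\Pi)N_+(1-\Pi).
\end{gather*}

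\begin{lemma}\label{alg2}
The series \eqref{B} equals $(Z-S)\dot N_+$. If $\Pi=0$ and $F=1$, its
coefficients are $B_0=-\frac14$ and \eqref{BD}.
\end{lemma}

\noindent{\bf Proof.}
Since $\dot T_1=0$, Lemma \ref{alg} gives
$S\dot N_+=\half(\dot Q-\dot PP^{-1}Q)$. It also gives
$$P^{-1}\Lambda=z(N_++\beta)\Pi+1-\Pi.$$
As $K$ commutes with $\Pi$, we have $Z(1-\Pi)=0$ and $Z(N_++\beta)\Pi=\Pi$.
Therefore $ZP^{-1}\Lambda=z\Pi$, that is, $Z=2\Pi\Lambda^{-1}S$. This proves
the first claim.

Replacing $H$ by $H+\tau$ multiplies $\Phi$ by $e^{-t\tau}$. So for $F=1$ we
have $\dot\alpha_{m}=-\alpha_{m-1}$, and \eqref{Ta} gives
$\dot T_{2k+2+\varepsilon}=-(k+\half)T_{2k+\varepsilon}$. For $\Pi=0$ it
follows that
$$\sum_mB_mz^m=-\frac14-\frac12\Bigl(\sum_kkT_{2k}z^{2k}\Bigr)P^{-1}Q
+\frac12\sum_kkT_{2k+1}z^{2k+1}.$$
Expanding $P^{-1}=\sum_{i\ge0}(1-P)^i$ we obtain \eqref{BD}. \qed

\section{Computation of the boundary invariants}

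Extend the metric, $V$ and $H$ to a closed manifold $M\cup_YM_-$, so that $r<0$
on the side of $M_-$. For large $\lambda>0$ denote by
\begin{itemize}
\item $R$ and $R_D$ the inverses of $H+\lambda$ on $M$ under the conditions
\eqref{bc} and under the Dirichlet condition;
\item $R_0$ the inverse of $H+\lambda$ on the closed manifold, compressed to
$L^2(M)$;
\item $U\phi$ and $U_-\phi$ the solutions of $(H+\lambda)u=0$ in $M$ and in
$M_-$ with boundary value $\phi$.
\end{itemize}
Put
$$Wf=\partial_rR_Df|_Y,\qquad \cN_+\phi=-\partial_rU\phi|_Y,\qquad
\cN_-\phi=\partial_rU_-\phi|_Y.$$

We use the calculus of classical pseudodifferential operators on $Y$ with a
parameter $\lambda$ of weight two ([Sh]). The \emph{$k$-th component} of a
symbol of order $q$ is its homogeneous part of degree $q-k$ in
$(\xi,\sqrt\lambda)$. In a chart on $Y$ let
$\mu_*=(g^{ab}(r,x)\xi_a\xi_b+\lambda)^{1/2}$. We need the following standard
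fact ([BFK], [KL, section 2]; see [LU] for $\lambda=0$, and [Se2], [Gru] for
general problems that are elliptic with parameter).

\begin{quote}\emph{
The operators $\cN_\pm$ belong to this calculus and have order one. The
complete symbols of $\cN_+$ and $-\cN_-$ are the values at $r=0$ of the symbol
solutions of \eqref{ric} with principal parts $\mu_*$ and $-\mu_*$.}
\end{quote}

\noindent Self-adjointness plays no role here: \eqref{ric} is the condition for
the factorization $H+\lambda=-(\partial_r-N-h)(\partial_r+N)$. The statement
holds uniformly for $\lambda$ in a sector around the positive axis and for the
operators $H+\tau F$, $|\tau|\le1$. By Cauchy's formula the symbol expansions
can therefore be differentiated in $\lambda$ and $\tau$. Each
$\lambda$-derivative lowers the order by two, and $\dot\cN_+$ has order $-1$.

Define $\cS$, $\cK$, $\cZ$ by the formulas for $S$, $K$, $Z$, with $\cN_\pm$ in
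place of $N_\pm$. The principal symbols of $\cN_++\cN_-$ and $\cK$ are $2\mu_*$
and $\mu_*+\beta_1$. By \eqref{ell} both are invertible, so $\cS$ and $\cZ$
exist for large $\lambda$ and have order $-1$. Let
$$\cB=(\cZ-\cS)\dot\cN_+ .$$
This operator has order $-2$.

\begin{lemma}\label{trace}
For a fixed integer $\ell\ge d$, as $\lambda\to+\infty$,
$$\Tr(-\partial_\lambda)^\ell\cB\sim
\sum_{n\ge0}b_n(F)\,\Gamma(\ell+1+n/2-\nu)\,\lambda^{\nu-n/2-\ell-1}.$$
\end{lemma}

\noindent{\bf Proof.}
Every solution of $(H+\lambda)u=f$ in $M$ has the form $u=R_Df+U\phi$, and its
normal derivative on $Y$ is $Wf-\cN_+\phi$. The conditions \eqref{bc} hold for
$\phi=\cZ Wf$. The normal derivative matches that of $U_-\phi$ for
$\phi=\cS Wf$. Hence
$$R-R_0=U(\cZ-\cS)W.$$
Differentiating the equation $(H+\tau F+\lambda)U=0$ in $\tau$ gives
$\dot U=-R_DFU$. Therefore $\dot\cN_+=WFU$ and $\cB=(\cZ-\cS)WFU$.

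Apply $\partial_\lambda^\ell$ to $F(R-R_0)$ and to $\cB$ by the Leibniz rule.
The terms come in pairs $X_1X_2$ and $X_2X_1$, where
$X_1=F\partial_\lambda^aU$, $X_2=\partial_\lambda^b(\cZ-\cS)\partial_\lambda^cW$
and $a+b+c=\ell$. Since $\partial_\lambda U=-R_DU$ and
$\partial_\lambda R_D=-R_D^2$, the operators $X_1$ and $X_2$ raise the Sobolev
order by $2a+\half$ and $2b+2c+\frac32$. Both products thus gain $2\ell+2>d$
derivatives and are of trace class. They have the same non-zero eigenvalues,
with multiplicities, so their traces agree by Lidskii's theorem. Consequently
$$\Tr(-\partial_\lambda)^\ell\cB=\Tr(-\partial_\lambda)^\ell F(R-R_0).$$
The right side is the Laplace transform of
$$t^\ell\Bigl(\Tr(Fe^{-tH})-\int_M\tr\bigl(F(x)K_0(t,x,x)\bigr)\,dx\Bigr),$$
where $K_0$ is the heat kernel of the closed manifold. The interior terms of
\eqref{exp} cancel, and Watson's lemma completes the proof. \qed

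\medskip

Fix $y\in Y$, normal coordinates $x$ on $Y$ centred at $y$, and a local frame.
Put $\mu=(|\xi|^2+\lambda)^{1/2}$ and $\eta=\xi/\mu$. Let $w_n$ be the $n$-th
component of the symbol of $\cB$ at $x=0$.

\begin{lemma}\label{deg}
We have
\begin{equation}\label{w}
w_n=\sum_{l\ge0}p_l(\xi)\,\mu^{-2-n-l},
\end{equation}
where $p_l$ is a homogeneous matrix polynomial of degree $l$, and
$|p_l(\xi)|\le C\theta^l|\xi|^l$ for some $C$ and $\theta<1$. If $\beta$ has
order zero, then $p_l=0$ for $l>2n$.
\end{lemma}

\noindent{\bf Proof.}
Say that a homogeneous symbol $f(r,x,\xi,\lambda)$ has \emph{type} $m$ if every
derivative $\partial_r^i\partial_x^\kappa f$ at $r=0$, $x=0$ is a power of
$\mu$ times a polynomial in $\eta$ of degree at most $m+2i+|\kappa|$. Types add
under multiplication. A derivative in $\xi$ or in $x$ raises the type by at
most one, and a derivative in $r$ by at most two. Functions of $(r,x)$ have
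type $0$, and $\xi_a$ has type $1$.

The symbols $\mu_*^{\pm1}$ have type $0$. Indeed, their derivatives at the
origin are $\mu^{\pm1}$ times sums of products of factors
$(\partial_r^i\partial_x^\kappa g^{ab})\eta_a\eta_b$. In normal coordinates the
first $x$-derivatives of $g^{ab}$ vanish at the origin, so each non-zero factor
has $2i+|\kappa|\ge2$.

Call a symbol \emph{regular} if its $k$-th component has type $2k$ for all $k$.
By the composition formula, products of regular symbols are regular. So is the
parametrix of a regular symbol whose principal part is a non-zero constant
times $\mu_*$.

Let $n_k$ be the components of a solution of \eqref{ric} with $n_0=\pm\mu_*$.
For $k\ge1$ the equation expresses $2n_0n_k$ as a linear combination of
$n_{k-1}'$, $hn_{k-1}$, the part of degree $2-k$ of the symbol of $A$, and the
products
$$\partial_\xi^\kappa n_i\,\partial_x^\kappa n_j,\qquad i+j+|\kappa|=k,\quad i,j<k.$$
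By induction all these have type $2k$. Hence the symbols of $\cN_\pm$ and $\cS$
are regular. The derivative $\dot N$ satisfies
$N\dot N+\dot NN=\dot N'-h\dot N+F$. It has principal part $F/2\mu_*$, and the
same induction shows that it is regular as a symbol of order $-1$.

If $\beta$ has order zero, then $\cK$ is regular with principal part $\mu_*$.
So $\cZ$ and $\cB$ are regular, which proves the lemma in this case.

In general, the parametrix construction for $\cK$ gives
$w_n=\mu^{-2-n}f(\eta)$, where $f$ is a matrix polynomial divided by a power of
$\det(1+\beta_1(y,\eta))$. By \eqref{ell} and compactness there is $\theta<1$
such that $s\mapsto f(s\xi)$ is holomorphic in $|s|\le1/\theta$ for all real
unit vectors $\xi$. Cauchy's inequalities give the bound on the homogeneous
Taylor terms $p_l$ of $f$. \qed

\medskip

We now connect operators with formal series. Given a symbol of order $q$, put
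$\lambda=z^{-2}$ and replace each component by its Taylor series at $\xi=0$.
The term of degree $i$ in the $k$-th component carries the factor $z^{k+i-q}$.
We therefore obtain a series $\sum_mX_mz^{m-q}$ whose coefficients are symbols
of differential operators. This map respects the composition formula and
commutes with $\partial_r$ and with the dot. By uniqueness for \eqref{ric} it
sends $\cN_\pm$ to $N_\pm$. By Lemma \ref{alg2} it sends $\cB$ to the series
\eqref{B}.

Suppose that the $n$-th component at $x=0$ is $\sum_lp_l(\xi)\mu^{q-n-l}$, and
let $c_i$ be the mean of $\tr p_{2i}$ over the unit sphere. We claim that, as
power series in $u$,
\begin{equation}\label{gf}
\sum_{j\ge0}\frac{(-1)^j\tr X_{n+2j}(\sigma^j)(y)}{4^j\,j!\,(\nu)_j}\,u^j
=\sum_{i\ge0}c_i\,u^i(1+u)^{(q-n)/2-i}.
\end{equation}
Indeed, $\sigma=|x|^2$, so $X_{n+2j}(\sigma^j)(y)$ involves only the part $p$
of degree $2j$ of the symbol of $X_{n+2j}$ at $x=0$. It equals
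$(-\sum_a\partial_{\xi_a}^2)^jp$, which is $(-4)^jj!\,(\nu)_j$ times the mean
of $p$ over the unit sphere. But $p$ is the Taylor term of degree $2j$ of the
$n$-th component at $\lambda=1$. The mean of the trace of this component over
the sphere $|\xi|^2=u$ is the right side of \eqref{gf}.

\medskip

\noindent{\bf Proof of Theorems \ref{dir} and \ref{gen}.}
The kernel of $(-\partial_\lambda)^\ell\cB$ has an asymptotic expansion on the
diagonal, uniform on $Y$. Its terms do not depend on the chart or the frame.
The $n$-th term at $y$ is
$$(2\pi)^{-2\nu}\int_{\mathbb R^{d-1}}(-\partial_\lambda)^\ell w_n\,d\xi .$$
By Lemma \ref{deg} we may differentiate and integrate \eqref{w} term by term.
The terms with odd $l$ integrate to zero. For the others we use
$$\mu^{-2s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t|\xi|^2-t\lambda}dt,
\qquad
\int\frac{|\xi|^{2i}e^{-|\xi|^2}}{(2\pi)^{2\nu}}\,d\xi
=\frac{(\nu)_i}{(4\pi)^\nu}.$$
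Comparison with Lemma \ref{trace} shows that $b_n(F)$ is the integral over $Y$
of the absolutely convergent sum
\begin{equation}\label{dens}
\frac1{(4\pi)^\nu}\sum_{i\ge0}\frac{(\nu)_i\,c_i}{\Gamma(i+1+n/2)} .
\end{equation}

Now take the coefficient of $u^j$ in \eqref{gf} with $q=-2$:
$$\frac{(-1)^j\tr B_{n+2j}(\sigma^j)(y)}{4^j\,j!\,\Gamma(j+1+n/2)}
=\sum_{i=0}^j\frac{(-1)^{j-i}(\nu)_j}{(j-i)!}\,\frac{c_i}{\Gamma(i+1+n/2)} .$$
For $i\le L$, Vandermonde's identity gives
$$\sum_{j=i}^L\binom{L+\nu}{L-j}\frac{(-1)^{j-i}(\nu)_j}{(j-i)!}
=(\nu)_i\sum_{j=i}^L\binom{L+\nu}{L-j}\binom{-\nu-i}{j-i}=(\nu)_i .$$
Thus $b_n^L(y)$ is exactly the partial sum of \eqref{dens} over $i\le L$. These
partial sums converge. If $\beta$ has order zero, they are constant for
$L\ge n$, by Lemma \ref{deg}. This proves Theorem \ref{gen}. Theorem \ref{dir}
follows from it and from the second part of Lemma \ref{alg2}. \qed

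\section{Optimality of the formula}

\noindent{\bf Proof of Theorem \ref{sharp}.}
(i) On $[0,1]\times\mathbb T^{d-1}$ take
$H=-\partial_r^2+a(r)\Delta_{\mathbb T}$, where $a>0$ equals $1+r$ near $r=0$
and is constant near $r=1$. At $r=1$ we have $w_n=0$ for $n\ge1$, so this
boundary component contributes nothing.

Near $r=0$ the symbols do not depend on $x$, and $\mu_*^2=(1+r)|\xi|^2+\lambda$.
Put $v=|\xi|^2\mu_*^{-3}$. By \eqref{ric} the symbols of $\cN_\pm$ are
$\mu_*\sum_k\omega_k(\pm v)^k$, where $\omega_0=1$ and
$$2\omega_k=\frac{4-3k}2\,\omega_{k-1}-\sum_{0<i<k}\omega_i\omega_{k-i}.$$
Hence $\omega_1=\frac14$, and by induction $(-1)^{k-1}\omega_k>0$ for all
$k\ge1$. Since $F=1$, the dot is $\partial_\lambda$, and the symbol of
$\cB=-\cS\dot\cN_+$ is
$$-\frac1{4\mu^2}\cdot
\frac{\sum_k(1-3k)\,\omega_kv^k}{\sum_k\omega_{2k}v^{2k}} .$$
As series in $-v$, the numerator has positive coefficients and the reciprocal
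of the denominator has non-negative ones, starting with $1$. Therefore $w_n$ is
a non-zero multiple of $|\xi|^{2n}\mu^{-2-3n}$. So $c_n\neq0$ and $c_i=0$ for
$i\ne n$. The claim follows from \eqref{gf} and \eqref{dens}.

(ii) Here $b_n(y)$ is constant along each boundary component. Replacing $H$ by
$H+\tau$ multiplies \eqref{exp} by $e^{-t\tau}$, so
$\partial_\tau b_n=-b_{n-2}$. Differentiating a formula of the stated kind for
$n$ thus produces one for $n-2$, and it suffices to treat $n=6$.

In the rest of the proof $\alpha_{m,i}$, $T_m$ and $B_m$ are the numbers
attached to the ordinary differential operator $H_0=-\partial_r^2+E(r)$. The
symbols for $H=H_0+\Delta_{\mathbb T}$ are obtained from those for $H_0$ by
replacing $\lambda$ with $\mu^2$. Hence $w_6=B_6\mu^{-8}$, and $b_6(y)$ is a
non-zero constant times $B_6$.

Since $H_0$ commutes with $\Delta_{\mathbb T}$, the sum $\sum_kH^kf_k(y)$ is a
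linear combination of the numbers $H_0^k(r^l)(0)$ with coefficients independent
of $E$. By \eqref{mom} it is such a combination of the $\alpha_{m,i}$.

Take $E=E_0+E_1r+E_2r^2$ and give $E_i$ the weight $i+2$. Then $\alpha_{m,i}$
has weight $2m+i$, and $B_6$ has weight $6$. From \eqref{tra} we find
$\alpha_{0,6}=\alpha_{1,4}=0$ and
\begin{gather*}
\alpha_{1,0}=-E_0,\qquad \alpha_{2,0}=\tfrac12E_0^2-\tfrac13E_2,\qquad
\alpha_{2,2}=\tfrac13E_0E_2+\tfrac18E_1^2,\\
\alpha_{3,0}=-\tfrac16E_0^3+\tfrac13E_0E_2+\tfrac1{12}E_1^2 .
\end{gather*}
So $B_6$ would have to be a linear combination of $\alpha_{3,0}$ and
$\alpha_{2,2}$. By \eqref{BD} and \eqref{Ta},
$$B_6=\half(-3T_6+3T_2T_4-T_2^3)
=\tfrac14E_0^3-\tfrac34E_0E_2-\tfrac{15}{64}E_1^2 .$$
The first two terms force the combination
$-\frac32\alpha_{3,0}-\frac34\alpha_{2,2}$. Its coefficient of $E_1^2$ is
$-\frac{14}{64}$, a contradiction. \qed

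\section{Heat invariants of the Steklov problem}

Let $H=\Delta$, and let $\cD=\cN_+(0)$ be the Dirichlet-to-Neumann operator.
Its heat trace has an expansion
$$\Tr e^{-t\cD}\sim\sum_{k\ge0}s_k\,t^{k-d+1}+\sum_{l\ge1}\tilde s_l\,t^l\log t.$$
The local coefficients are $s_0,\dots,s_{d-1}$ and all the $\tilde s_l$.
Polterovich and Sher [PS] computed $s_0,s_1,s_2$, and Liu [Li] computed $s_3$
and gave a recursive procedure. We obtain all of them in closed form.

Define differential operators $X_m(q)$, polynomial in $q$, by the binomial
series
$$(P^{-1}Q-2zT_1)^q=\sum_{m\ge0}X_m(q)z^m,$$
and put
$$\rho_k(q)=\frac2{(4\pi)^\nu}\sum_{j=0}^k\binom{k+\nu}{k-j}
\frac{(-1)^j}{4^j\,j!\,\Gamma(j+\nu)}\int_YX_{k+2j}(q)(\sigma_y^j)(y)\,dy.$$

\begin{theorem}
We have $s_k=\Gamma(d-1-k)\,\rho_k(k-d+1)$ for $0\le k\le d-2$, and
$$s_{d-1}=-\frac{d\rho_{d-1}}{dq}(0),\qquad
\tilde s_l=\frac{(-1)^{l+1}}{l!}\,\rho_{d-1+l}(l)\quad(l\ge1).$$
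\end{theorem}

\noindent{\bf Proof.}
Let $I_k(q)$ be $(2\pi)^{-2\nu}$ times the integral over $|\xi|=1$ of the
$k$-th component of the symbol of $\cD^q$, taken at $y$ in normal coordinates.
It is a polynomial in $q$. By Seeley's theory ([Se1]; cf.\ [PS, section 2]) and
the Mellin transform, the three formulas of the theorem hold with
$\int_YI_k(q)\,dy$ in place of $\rho_k(q)$.

Let $q$ be an integer. The symbol of $\cN_+^q$ is regular, so its $k$-th
component at $y$ is $\sum_{l\le2k}p_l(\xi)\mu^{q-k-l}$. Setting $\lambda=0$
turns the symbol of $\cN_+^q$ into that of $\cD^q$, because the recursions are
the same. Thus
$$I_k(q)=\frac{2}{(4\pi)^\nu\,\Gamma(\nu)}\sum_{i\le k}c_i .$$
By Lemma \ref{alg}, the formal series of $\cN_+^q$ is $\sum_mX_m(q)z^{m-q}$.
Write $\sum_jf_j(q)u^j$ for the left side of \eqref{gf} with $n=k$. After
multiplication by $(1+u)^{k+(k-q)/2}$, the right side of \eqref{gf} becomes a
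polynomial in which $u^k$ has the coefficient $\sum_ic_i$. Hence
$$I_k(q)=\frac{2}{(4\pi)^\nu\,\Gamma(\nu)}
\sum_{j=0}^k\binom{k+(k-q)/2}{k-j}f_j(q).$$
Both sides are polynomials in $q$, so this holds for all $q$. At $q=k-d+1$ the
upper entry of the binomial coefficient is $k+\nu$, and we get
$\int_YI_k(q)\,dy=\rho_k(q)$. For $k=d-1$ all $f_j(0)$ vanish, so the
derivatives at $q=0$ agree as well. \qed

\section*{Appendix}

We check the formulas against known values.

\emph{The Dirichlet Laplacian.} Formula \eqref{main1} gives
$b_0(y)=-\frac14(4\pi)^{-\nu}$. Next, $B_1=0$ and $B_3=\half(T_3-T_2T_1)$. By
\eqref{tra} and \eqref{Ta}, $B_3=\frac18A'(0)$ up to terms of order at most
one. Let $\mathrm{II}$ be the second fundamental form, normalized to be the
identity for the unit ball. Then $A'(0)\sigma(y)=-4\tr\mathrm{II}$, and
\eqref{main1} gives
$$b_1(y)=\tfrac13(4\pi)^{-d/2}\tr\mathrm{II},$$
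in agreement with [BG].

\emph{The unit disc.} With $u=\xi^2/\mu^2$, the Dirichlet condition and $F=1$
we have
\begin{gather*}
w_1=\tfrac14u\,\mu^{-3},\qquad
w_2=\bigl(-\tfrac1{16}+\tfrac34u-\tfrac{15}{16}u^2\bigr)\mu^{-4},\\
w_3=\bigl(-\tfrac1{16}+\tfrac{53}{32}u-\tfrac{21}4u^2
+\tfrac{125}{32}u^3\bigr)\mu^{-5}.
\end{gather*}
Then \eqref{dens} gives the densities $\frac1{12\pi}$, $\frac1{256\sqrt\pi}$ and
$\frac1{315\pi}$, as in [SW], [Sm].

\emph{An oblique condition.} Let $H$ be scalar, $\Pi=F=1$ and
$\beta_1=\langle v,\xi\rangle$ with $v$ real and $|v|<1$. Then
$$w_0=\frac1{2\mu^2}\Bigl(\frac1{1+\langle v,\eta\rangle}-\frac12\Bigr),$$
and \eqref{dens} sums to
$$b_0(y)=\frac1{4(4\pi)^{\nu}}\Bigl(\frac2{\sqrt{1-|v|^2}}-1\Bigr).$$
This is the value found in [MO].

\section*{References}

\begingroup\parindent=0pt\parskip=3pt

[AE] I.G. Avramidi and G. Esposito, Gauge theories on manifolds with boundary,
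Comm. Math. Phys. 200 (1999), 495--543.

[Av] I.G. Avramidi, Spectral asymptotics of elliptic operators on manifolds,
arXiv:2301.08728.

[BFK] D. Burghelea, L. Friedlander and T. Kappeler, Mayer--Vietoris type
formula for determinants of elliptic differential operators, J. Funct. Anal.
107 (1992), 34--65.

[BG] T. Branson and P. Gilkey, The asymptotics of the Laplacian on a manifold
with boundary, Comm. Partial Differential Equations 15 (1990), 245--272.

[BGKV] T. Branson, P. Gilkey, K. Kirsten and D. Vassilevich, Heat kernel
asymptotics with mixed boundary conditions, Nucl. Phys. B 563 (1999), 603--626.

[DK] J.S. Dowker and K. Kirsten, The $a_{3/2}$ heat kernel coefficient for
oblique boundary conditions, arXiv:hep-th/9806168.

[Gre] P. Greiner, An asymptotic expansion for the heat equation, Arch. Rational
Mech. Anal. 41 (1971), 163--218.

[Gru] G. Grubb, Functional calculus of pseudodifferential boundary problems,
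2nd ed., Birkh\"auser, 1996.

[KL] K. Kirsten and Y. Lee, The BFK-gluing formula and the curvature tensors on
a 2-dimensional compact hypersurface, arXiv:1912.11433.

[Li] G. Liu, Asymptotic expansion of the trace of the heat kernel associated to
the Dirichlet-to-Neumann operator, J. Differential Equations 259 (2015),
2499--2545.

[LU] J. Lee and G. Uhlmann, Determining anisotropic real-analytic
conductivities by boundary measurements, Comm. Pure Appl. Math. 42 (1989),
1097--1112.

[LX] K. Liu and H. Xu, Heat kernel coefficients on K\"ahler manifolds,
arXiv:1311.5510.

[MO] D.M. McAvity and H. Osborn, Asymptotic expansion of the heat kernel for
generalized boundary conditions, Class. Quantum Grav. 8 (1991), 1445--1454.

[P1] I. Polterovich, A commutator method for computation of heat invariants,
Indag. Math. 11 (2000), 139--149.

[P2] I. Polterovich, Heat invariants of Riemannian manifolds, Israel J. Math.
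119 (2000), 239--252.

[PS] I. Polterovich and D.A. Sher, Heat invariants of the Steklov problem,
J. Geom. Anal. 25 (2015), 924--950.

[Se1] R. Seeley, Complex powers of an elliptic operator, Proc. Symp. Pure Math.
10 (1967), 288--307.

[Se2] R. Seeley, The resolvent of an elliptic boundary problem, Amer. J. Math.
91 (1969), 889--920.

[Sh] M.A. Shubin, Pseudodifferential operators and spectral theory, 2nd ed.,
Springer, 2001.

[Sm] L. Smith, The asymptotics of the heat equation for a boundary value
problem, Invent. Math. 63 (1981), 467--493.

[SW] K. Stewartson and R.T. Waechter, On hearing the shape of a drum: further
results, Proc. Cambridge Philos. Soc. 69 (1971), 353--363.

[We] G. Weingart, A characterization of the heat kernel coefficients,
arXiv:math/0105144.

\endgroup
\end{document}
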